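\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tM}{\widetilde M}
\newcommand{\hv}{h_{\mathrm{vol}}}
\newcommand{\hc}{h_{\mathrm{Ch}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[Uniform gaps for Riemannian coverings]{Uniform gaps for the spectrum, the drift and the entropy of Riemannian coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
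  The inequalities of Cheeger, Brooks and Ledrappier compare the Cheeger
  constant, the bottom of the spectrum, the volume entropy, the linear drift
  and the Brownian entropy of a covering of a closed Riemannian manifold. We
  prove that, for a generic metric on any closed manifold of dimension at
  least two, these inequalities are strict unless both sides vanish, with a
  gap that is uniform over all coverings. The exceptional metrics form a
  $C^0$-closed set of infinite codimension. In particular, if the fundamental
  group has exponential growth, then the Brownian entropy of the universal
  covering is generically smaller than the square of its volume entropy.
  Strictness was previously known for universal coverings under conditions on
  the curvature or on focal points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n \ge 2$
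with universal covering $\tM$. By a \emph{covering} $X$ of $M$ we mean a
connected Riemannian covering, which need not be regular. We fix $o \in X$,
write $\Delta = \dive \nabla$, and denote the $L^2$-norm by
$\Vert \cdot \Vert$. If $X$ is noncompact, then the bottom of its spectrum,
its Cheeger constant and its volume entropy are
$$
\lambda_0 = \inf_{f} \frac{\Vert \nabla f \Vert^2}{\Vert f \Vert^2}, \qquad
\hc = \inf_K \frac{\area(\partial K)}{\vol(K)}, \qquad
\hv = \limsup_{r \to \infty} \frac{\log \vol B(o,r)}{r}.
$$
Here $f$ runs through the nonzero functions in $C_c^\infty(X)$, and $K$
through the nonempty relatively compact open sets with smooth boundary. By
Cheeger \cite{Ch} and Brooks \cite{Br},
\begin{equation} \label{eq:CB}
  \hc \le 2 \sqrt{\lambda_0} \le \hv.
\end{equation}
If $X$ is compact, we admit only sets with $\vol(K) \le \frac12 \vol(X)$ in
the definition of $\hc$. Cheeger's inequality then reads
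$\hc \le 2\sqrt{\lambda_1}$, where $\lambda_1$ is the first positive
eigenvalue of $-\Delta$.

Two further invariants come from Brownian motion.

\begin{dfn}
  Let $X$ be a noncompact regular covering of $M$, and let
  $p_t = p_t(o,\cdot)$ be the heat kernel of $\partial_t = \Delta$. The
  \emph{linear drift} and the \emph{Brownian entropy} of $X$ are
  $$
  \ell = \lim_{t \to \infty} \frac1t \int_X d(o,\cdot)\, p_t, \qquad
  \beta = \lim_{t \to \infty} - \frac1t \int_X p_t \log p_t .
  $$
\end{dfn}

Both limits exist, and $\beta \le \ell\, \hv$, by Guivarc'h \cite{Gu} and
Kaimanovich \cite{Ka}. Ledrappier \cite{Le1,Le2} proved $4\lambda_0 \le \beta$
and $\ell^2 \le \beta$. Altogether,
\begin{equation} \label{eq:L}
  2\sqrt{\lambda_0} \le \sqrt{\beta}, \qquad \ell \le \sqrt{\beta} \le \hv.
\end{equation}
For real hyperbolic space all five quantities in \eqref{eq:CB} and
\eqref{eq:L} equal $n-1$. We are concerned with the question whether these
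inequalities are strict for a generic metric on an arbitrary closed manifold.
For the inequality $\beta \le \hv^2$ we attribute this question, from memory,
to Ledrappier and Wang (cf.\ \cite{LW}). The answer depends on the following
notion.

\begin{dfn}
  A \emph{CMC distance function} on a connected Riemannian manifold is a
  smooth function $b$ with $|\nabla b| = 1$ and $\Delta b = h$ for some
  constant $h \in \R$. We denote by $\G$ the set of smooth metrics on $M$ for
  which $\tM$ has no CMC distance function.
\end{dfn}

The level sets of such a function are parallel hypersurfaces which all have
the same constant mean curvature. The first of our two theorems says that
$\G$ is open and that its complement has infinite codimension.

\begin{theorem} \label{thm:generic}
  Let $M$ be a closed connected manifold of dimension $n \ge 2$.
  \begin{itemize}
  \item[(a)] The set $\G$ is open in the space of smooth metrics with respect
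    to the $C^0$-topology.
  \item[(b)] Let $(g_z)_{z \in Z}$ be a smooth family of metrics, parametrized
    by a finite dimensional manifold $Z$, and let $O \subset M$ be open and
    nonempty. Then there are functions $\phi \in C_c^\infty(O)$, arbitrarily
    small in the $C^\infty$-topology, such that $e^{2\phi} g_z \in \G$ for all
    $z \in Z$.
  \end{itemize}
  In particular, $\G$ is $C^\infty$-dense in every conformal class.
\end{theorem}

Part (b) follows from a dimension count for the Riccati equation on the level
of jets. Arguments of this kind were used by Murphy and Wilhelm \cite{MW} and
by Lytchak and Petrunin \cite{LP} to rule out totally geodesic submanifolds
and convex sets in generic manifolds.

The second theorem improves the above inequalities for every metric in $\G$,
on all coverings at once.

\begin{theorem} \label{thm:gap}
  For every $g \in \G$ there is $\eps = \eps(M,g) \in (0,1)$ such that the
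  following holds for all coverings $X$ of $(M,g)$.
  \begin{itemize}
  \item[(a)] If $X$ is noncompact, then
    $$ \hc \le (1-\eps)\, 2\sqrt{\lambda_0} \qquad \text{and} \qquad
    2\sqrt{\lambda_0} \le (1-\eps)\, \hv. $$
  \item[(b)] If $X$ is compact, then $\hc \le (1-\eps)\, 2\sqrt{\lambda_1}$.
  \item[(c)] If $X$ is noncompact and regular, then
    $$ \ell \le (1-\eps) \sqrt{\beta}, \qquad
    \sqrt{\beta} \le (1-\eps)\, \hv, \qquad
    4 \lambda_0 \le \beta - \eps \beta^2. $$
  \end{itemize}
\end{theorem}

Since $\hv(\tM) > 0$ if $\pi_1(M)$ has exponential growth, the two theorems
answer the question above.

\begin{cor}
  Let $M$ be a closed connected manifold whose fundamental group has
  exponential growth. For a $C^\infty$-open and dense set of metrics on $M$,
  the universal covering satisfies
  $$ \beta < \hv^2, \qquad \ell < \hv, \qquad 4\lambda_0 < \hv^2, \qquad
  \hc < \hv. $$
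\end{cor}

The earlier results in this direction known to us are rigidity theorems for
the universal covering. In negative curvature, Ledrappier \cite{Le1} showed
that $4\lambda_0 = \hv^2$ forces all horospheres to have the same constant
mean curvature. By \cite{FL,BFL,BCG} the metric is then locally symmetric.
Characterizations of symmetric spaces by equality cases in \eqref{eq:CB} and
\eqref{eq:L} were later given by Ledrappier \cite{Le3} in nonpositive
curvature, and by Ledrappier and Shu \cite{LS} in the absence of focal points.
Jin, Wang and Zhu \cite{JWZ} recently proved a rigidity theorem for the Cheeger
constant in negative curvature. The idea that exact equality produces a
positive harmonic function whose logarithm has gradient of constant length is
due to Ledrappier, and it is central in \cite{Wa,LW}. For random walks on
groups, sharp forms of \eqref{eq:L} were found by Gou\"ezel, Math\'eus and
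Maucourant \cite{GMM}.

Theorem \ref{thm:gap} makes no assumption on the curvature or on the deck
group. It also excludes \emph{asymptotic} equality along any sequence of
coverings in its multiplicative inequalities, even if the invariants tend to
zero. Its proof uses no boundary theory. It rests on a single estimate for
approximate eigenfunctions (Proposition \ref{prop:key}), whose constant
depends neither on the covering nor on the eigenvalue, as long as the latter
stays bounded.

In Section \ref{sec:all} we show that no genericity is needed for surfaces of
nonconstant curvature or for fundamental groups with infinitely many ends. We
do not classify the metrics outside $\G$, we make no claim about strictness of
$\beta \le \ell\,\hv$, and the constant $\eps$ is not effective.

\section{CMC distance functions: general results} \label{sec:general}

For an open subset $\Omega$ of a Riemannian manifold we use the norm
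$\Vert f \Vert_{H^1}^2 = \Vert \nabla f \Vert^2 + \Vert f \Vert^2$. The space
$H^{-1}(\Omega)$ is the dual of the closure of $C_c^\infty(\Omega)$ in this
norm. Its norm is written $\Vert \cdot \Vert_{-1}$, so that
$\Vert f \Vert_{-1} \le \Vert f \Vert$.

\subsection{A compactness lemma}

The condition $|\nabla b| = 1$ is not preserved under weak limits. The
following standard observation allows us to pass to the limit nevertheless.

\begin{lemma} \label{lem:strong}
  Assume that $u_j \to u$ weakly in $H^1_{\rm loc}(\Omega)$ and strongly in
  $L^2_{\rm loc}(\Omega)$, and that $\Delta u_j \to \Delta u$ in
  $H^{-1}_{\rm loc}(\Omega)$. Then $\nabla u_j \to \nabla u$ in
  $L^2_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
  For $w_j = u_j - u$ and $\chi \in C_c^\infty(\Omega)$ we have
  $$
  \int \chi^2 |\nabla w_j|^2 = - \langle \Delta w_j, \chi^2 w_j \rangle
  - 2 \int \chi w_j \langle \nabla \chi, \nabla w_j \rangle .
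  $$
  The functions $\chi^2 w_j$ are bounded in $H^1$, so the first term on the
  right tends to zero. So does the second, because $w_j \to 0$ in
  $L^2_{\rm loc}$.
\end{proof}

\begin{lemma} \label{lem:domain}
  Let $g \in \G$ and $h_0 > 0$. There is a connected, relatively compact open
  set $\Omega \subset \tM$ with smooth (possibly empty) boundary which
  projects onto $M$ and has no CMC distance function with
  $|\Delta b| \le h_0$.
\end{lemma}

\begin{proof}
  If $\tM$ is compact, take $\Omega = \tM$. Otherwise, exhaust $\tM$ by
  connected, relatively compact open sets $\Omega_j$ with smooth boundary
  which project onto $M$. Suppose that each $\Omega_j$ has a CMC distance
  function $b_j$ with $\Delta b_j = h_j \in [-h_0,h_0]$. We may assume that
  all $b_j$ vanish at a fixed point. Along a subsequence, $h_j \to h$ and
  $b_j \to b$ locally uniformly and weakly in $H^1_{\rm loc}(\tM)$. Then
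  $\Delta b = h$, so $b$ is smooth, and $|\nabla b| = 1$ by Lemma
  \ref{lem:strong}. This contradicts $g \in \G$.
\end{proof}

\subsection{The Riccati equation}

Let $b$ be a CMC distance function with $\Delta b = h$. Since
$|\nabla b| = 1$, every integral curve $\gamma$ of $\nabla b$ is a unit speed
geodesic. The restriction $U(t)$ of $\Hess b$ to $\gamma'(t)^\perp$ satisfies
\begin{equation} \label{eq:riccati}
  U' + U^2 + R(t) = 0, \qquad \tr U(t) = h,
\end{equation}
where $R(t) = R(\cdot,\gamma'(t))\gamma'(t)$ is the Jacobi operator.

\begin{lemma} \label{lem:global}
  Let $b$ be a CMC distance function on $\tM$ with $\Delta b = h$. Then
  $|h| \le \hv(\tM)$, and $\tM$ is diffeomorphic to $b^{-1}(0) \times \R$.
\end{lemma}

\begin{proof}
  For $s > \hv(\tM)$ the function $\psi = e^{-s d(o,\cdot)}$ is integrable,
  and $|\nabla \psi| = s \psi$ almost everywhere. Hence
  $|h| \int \psi = |\int \langle \nabla b, \nabla \psi \rangle| \le s \int \psi$.
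  The diffeomorphism is given by the flow of the complete vector field
  $\nabla b$.
\end{proof}

\section{The set $\G$ is open and dense}

In this section we prove Theorem \ref{thm:generic}.

\subsection{$\G$ is open in the $C^0$-topology}

Let $g_j \notin \G$ converge uniformly to a smooth metric $g$. Let $b_j$ be a
CMC distance function on $(\tM,g_j)$ with $\Delta_{g_j} b_j = h_j$ and
$b_j(o) = 0$. For large $j$ we have $g/4 \le g_j \le 4g$, and Lemma
\ref{lem:global} gives $|h_j| \le 2 \hv(\tM,g)$. Along a subsequence,
$h_j \to h$ and $b_j \to b$ locally uniformly and weakly in $H^1_{\rm loc}$.

For $\varphi \in C_c^\infty(\tM)$ we have
$$
\int \langle db_j, d\varphi \rangle_{g_j} \, d\!\vol_{g_j}
= - h_j \int \varphi \, d\!\vol_{g_j}.
$$
The forms $db_j$ are uniformly bounded, and the coefficients of this equation
converge uniformly. Therefore $\Delta_g b_j \to h$ in $H^{-1}_{\rm loc}$. It
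follows that $\Delta_g b = h$, and that $b$ is smooth. By Lemma
\ref{lem:strong} we have $db_j \to db$ in $L^2_{\rm loc}$, whence
$|db|_g = 1$. Thus $g \notin \G$, which proves part (a).

\subsection{The complement of $\G$ has infinite codimension}

We show more than is claimed in (b): the perturbed metrics have no CMC
distance function on any neighbourhood of a given point $p \in O$.

Consider a metric on $M$, a unit vector $v \in T_pM$ and a symmetric
endomorphism $U_0$ of $v^\perp$. Let $U(t)$ be the local solution of
$U' + U^2 + R(t) = 0$ with $U(0) = U_0$ along the geodesic with initial
velocity $v$, and put
$$
\tau_j = \frac{d^j}{dt^j}\Big|_{t=0} \tr U(t), \qquad j \ge 1.
$$
If there is a CMC distance function $b$ near $p$, then \eqref{eq:riccati}
shows that all $\tau_j$ vanish for $v = \nabla b(p)$ and
$U_0 = \Hess b|_{v^\perp}$. Differentiating the Riccati equation repeatedly,
we find
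\begin{equation} \label{eq:tau}
  \tau_j = - (\nabla^{j-1}_{v,\dots,v} \Ric)(v,v)
  + P_j\bigl(U_0, R(0), \dots, R^{(j-2)}(0)\bigr),
\end{equation}
where $P_j$ is the trace of a universal noncommutative polynomial, and
$P_1 = -\tr U_0^2$. The first term in \eqref{eq:tau} depends only on the
$(j+1)$-jet of the metric at $p$, and the second only on its $j$-jet.

Let $Y$ be the manifold of all triples $(z,v,U_0)$, where $z \in Z$, the vector
$v \in T_pM$ has length one for $g_z$, and $U_0$ is a $g_z$-symmetric
endomorphism of $v^\perp$. Fix an integer
$$
k > \dim Y = \dim Z + \tfrac12 (n-1)(n+2).
$$
Choose coordinates $x$ centred at $p$ and a function
$\chi \in C_c^\infty(O)$ which is supported in the chart and equals $1$ near
$p$. Let $\mathcal P$ be the vector space of polynomials
$\phi = \phi_2 + \dots + \phi_{k+1}$, with $\phi_i$ homogeneous of degree $i$
in $x$. The metrics $e^{2\chi\phi} g_z$ and $g_z$ agree at $p$. Evaluating
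$\tau_1,\dots,\tau_k$ for $e^{2\chi\phi} g_z$ therefore defines a smooth map
$$
F = (\tau_1,\dots,\tau_k) : \mathcal P \times Y \to \R^k.
$$

\begin{lemma}
  The map $F$ is a submersion.
\end{lemma}

\begin{proof}
  By \eqref{eq:tau}, $\tau_j$ does not depend on $\phi_i$ for $i > j+1$, and
  $\phi_{j+1}$ enters only through the Ricci term. Under a conformal change,
  $$
  \Ric_{e^{2\phi}g} = \Ric_g - (n-2)(\Hess \phi - d\phi \otimes d\phi)
  - \bigl(\Delta \phi + (n-2)|\nabla \phi|^2\bigr) g .
  $$
  Hence the derivative of $\tau_j$ in the direction of a homogeneous
  polynomial $\psi$ of degree $j+1$ is the constant
  $$
  \partial_v^{\,j-1} \bigl( (n-2)\, \partial_v^2 + \Delta_z \bigr) \psi .
  $$
  Here $\Delta_z$ is the Laplacian with constant coefficients determined by
  $g_z(p)$. For $\psi = g_z(p)(v,x)^{j+1}$ this constant equals
  $(n-1)(j+1)! \neq 0$. So the Jacobian of $F$ with respect to these $k$
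  directions is triangular, with nonzero diagonal entries.
\end{proof}

Consequently $F^{-1}(0)$ is empty or a submanifold of dimension
$\dim \mathcal P + \dim Y - k < \dim \mathcal P$. Its projection to
$\mathcal P$ has measure zero, so there are arbitrarily small
$\phi \in \mathcal P$ outside this projection. For such $\phi$, none of the
metrics $e^{2\chi\phi} g_z$ has a CMC distance function near $p$, and hence
none has one on $\tM$. This proves part (b). \qed

\section{An estimate for approximate eigenfunctions}

If $b$ is a CMC distance function with $\Delta b = 2c$, then $f = e^{-cb}$
satisfies $|\nabla f| = c f$ and $\Delta f + c^2 f = 0$. We show that, for
$g \in \G$, these two equations cannot be solved even approximately.

\begin{prop} \label{prop:key}
  Let $g \in \G$ and $c_0 > 0$. There is a constant $C \ge 1$ such that
  \begin{equation} \label{eq:key}
    c\, \Vert f \Vert \le C \Bigl( \bigl\Vert\, |\nabla f| - c|f| \,\bigr\Vert
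    + \bigl\Vert \Delta f + c^2 f \bigr\Vert_{-1} \Bigr)
  \end{equation}
  for all coverings $X$ of $(M,g)$, all $c \in [0,c_0]$ and all
  $f \in H^1(X)$.
\end{prop}

The point is that the left hand side is linear in $c$. This is what keeps the
gaps in Theorem \ref{thm:gap} from degenerating when the invariants are small.

\subsection{The estimate on a bounded domain}

Let $\Omega \subset \tM$ be given by Lemma \ref{lem:domain} with
$h_0 = 2c_0$.

\begin{lemma} \label{lem:local}
  There is a constant $C_\Omega$ such that \eqref{eq:key} holds with
  $C = C_\Omega$ for all $c \in [0,c_0]$ and $f \in H^1(\Omega)$, where all
  norms are taken on $\Omega$.
\end{lemma}

\begin{proof}
  Otherwise there are $c_j \in (0,c_0]$ and $f_j \in H^1(\Omega)$ with
  $\Vert f_j \Vert = 1$ and
  \begin{equation} \label{eq:bad}
    \bigl\Vert\, |\nabla f_j| - c_j |f_j| \,\bigr\Vert
    + \bigl\Vert \Delta f_j + c_j^2 f_j \bigr\Vert_{-1} \le \frac{c_j}{j}.
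  \end{equation}
  Let $m_j$ be the mean value of $f_j$, and put $u_j = (f_j - m_j)/c_j$. By
  \eqref{eq:bad} we have $\Vert \nabla u_j \Vert \le 2$. By the Poincar\'e
  inequality, the $u_j$ are bounded in $H^1(\Omega)$. Passing to a
  subsequence, we may assume that $c_j \to c$, $m_j \to m$, and $u_j \to u$
  weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$. Then $f_j$ converges
  in $L^2(\Omega)$ to $f = m + cu$, and $\Vert f \Vert = 1$.

  Dividing \eqref{eq:bad} by $c_j$, we obtain
  $$
  \bigl\Vert\, |\nabla u_j| - |f_j| \,\bigr\Vert \to 0, \qquad
  \Vert \Delta u_j + c_j f_j \Vert_{-1} \to 0.
  $$
  The second relation gives $\Delta u = -cf = -cm - c^2 u$, so $u$ is smooth.
  It also shows that Lemma \ref{lem:strong} applies, and then the first
  relation gives $|\nabla u| = |f|$.

  In particular $|\nabla f| = c|f|$. Since $\Omega$ is connected and
  $f \not\equiv 0$, Gronwall's inequality along curves shows that $f$ has no
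  zeros. After a change of sign we may assume $f > 0$. If $c = 0$, then
  $f = m$, and $b = u/m$ satisfies $|\nabla b| = 1$ and $\Delta b = 0$. If
  $c > 0$, put $b = -c^{-1} \log f$. Then $\nabla b = - \nabla u / f$ has
  length one, and
  $$
  \Delta b = - \frac{\Delta u}{f} + \frac{c\,|\nabla u|^2}{f^2} = 2c .
  $$
  Both cases contradict the choice of $\Omega$.
\end{proof}

\subsection{The estimate on a covering}

\begin{proof}[Proof of Proposition \ref{prop:key}]
  Let $\Gamma$ be the deck group of $\tM \to M$. Write
  $X = \Gamma' \backslash \tM$, with projection $\pi: \tM \to X$. For each
  coset $\Gamma'\gamma$ we have a local isometry
  $\pi_\gamma = \pi \circ \gamma : \Omega \to X$. If $x \in X$ and
  $y \in \Omega$ lie over the same point of $M$, then $\pi_\gamma(y) = x$ for
  exactly one coset. The number of points of $\Omega$ over a point of $M$ is
  at least $1$, and at most a constant $N$ which does not depend on $X$. Thus,
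  for measurable $\Phi \ge 0$,
  \begin{equation} \label{eq:mult}
    \int_X \Phi \le \sum_{\Gamma'\gamma} \int_\Omega \Phi \circ \pi_\gamma
    \le N \int_X \Phi .
  \end{equation}

  By the Riesz representation theorem there is $w \in H^1(X)$ with
  $$
  \Delta f + c^2 f = \Delta w - w, \qquad
  \Vert w \Vert_{H^1} = \Vert \Delta f + c^2 f \Vert_{-1}.
  $$
  The first identity is local, so it also holds for the pullbacks $f_\gamma$
  and $w_\gamma$ under $\pi_\gamma$. Therefore
  $\Vert \Delta f_\gamma + c^2 f_\gamma \Vert_{H^{-1}(\Omega)} \le
  \Vert w_\gamma \Vert_{H^1(\Omega)}$. We apply Lemma \ref{lem:local} to each
  $f_\gamma$, square, and sum over the cosets. By \eqref{eq:mult},
  $$
  c^2 \Vert f \Vert^2 \le 2 C_\Omega^2 N \Bigl(
  \bigl\Vert\, |\nabla f| - c|f| \,\bigr\Vert^2 + \Vert w \Vert_{H^1}^2 \Bigr),
  $$
  and \eqref{eq:key} follows.
\end{proof}

\section{Proof of the inequalities}

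In this section we fix $g \in \G$ and prove Theorem \ref{thm:gap}. Choose
$\kappa > 0$ with $\Ric \ge -(n-1)\kappa^2$. By the gradient estimate of Li and
Yau \cite[Theorem 1.3]{LY}, there is a constant $A_0 = A_0(n,\kappa)$ such that
the heat kernel of every covering satisfies
\begin{equation} \label{eq:LY}
  \frac{|\nabla p_t|^2}{p_t} \le 2\, \partial_t p_t
  + A_0 \Bigl( 1 + \frac1t \Bigr) p_t \qquad (t > 0).
\end{equation}
We put
$$
c_0 = 1 + (n-1)\kappa + \sqrt{\lambda_1(M)} + \sqrt{A_0},
$$
and we let $C$ be the corresponding constant of Proposition \ref{prop:key}.
Volume comparison gives $\hv \le (n-1)\kappa$, so that
$\sqrt{\lambda_0} \le c_0$ for all noncompact coverings. For compact coverings
we have $\lambda_1(X) \le \lambda_1(M) \le c_0^2$, since eigenfunctions can be
pulled back. Each inequality below is proved with its own constant, and $\eps$
is the smallest of them.

For noncompact $X$, the quadratic form
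$Q(f) = \Vert \nabla f \Vert^2 - \lambda_0 \Vert f \Vert^2$ is nonnegative on
$H^1(X)$. The Cauchy--Schwarz inequality for $Q$ gives
\begin{equation} \label{eq:CS}
  \Bigl| \int \langle \nabla f, \nabla \varphi \rangle - \lambda_0 f \varphi \Bigr|
  \le \sqrt{Q(f)}\; \Vert \nabla \varphi \Vert \qquad (f,\varphi \in H^1(X)).
\end{equation}
In particular,
\begin{equation} \label{eq:Q}
  \Vert \Delta f + \lambda_0 f \Vert_{-1} \le \sqrt{Q(f)}.
\end{equation}

\subsection{Cheeger's inequality for noncompact coverings}

Let $c = \sqrt{\lambda_0}$. By \eqref{eq:CB} we may assume $c > 0$. For
$f \in C_c^\infty(X)$ with $\Vert f \Vert = 1$, the coarea formula applied to
$f^2$ yields $\hc \le 2 \int |f|\, |\nabla f|$. Hence
$$
\bigl\Vert\, |\nabla f| - c|f| \,\bigr\Vert^2
= Q(f) + 2c^2 - 2c \int |f|\,|\nabla f| \le Q(f) + c\,(2c - \hc).
$$
We insert this and \eqref{eq:Q} into \eqref{eq:key} and let $Q(f) \to 0$. The
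result is $c^2 \le C^2 c\,(2c - \hc)$, that is,
$$
\hc \le \Bigl( 1 - \frac{1}{2C^2} \Bigr) 2 \sqrt{\lambda_0}.
$$

\subsection{Brooks's inequality}

Let $\hv/2 < c \le c_0$ and $f = e^{-c\, d(o,\cdot)}$. Then $f \in H^1(X)$, and
$|\nabla f| = cf$ almost everywhere. Thus
$Q(f) = (c^2 - \lambda_0)\Vert f \Vert^2$. By \eqref{eq:Q},
$$
\Vert \Delta f + c^2 f \Vert_{-1}
\le \sqrt{Q(f)} + (c^2 - \lambda_0) \Vert f \Vert
\le (1 + c_0) \sqrt{c^2 - \lambda_0}\; \Vert f \Vert.
$$
Now \eqref{eq:key} gives $c^2 \le C^2 (1+c_0)^2 (c^2 - \lambda_0)$. Letting
$c \to \hv/2$, we arrive at
$$
4\lambda_0 \le \Bigl( 1 - \frac{1}{C^2(1+c_0)^2} \Bigr) \hv^2 .
$$
This completes the proof of part (a).

\subsection{Cheeger's inequality for compact coverings}

Let $c = \sqrt{\lambda_1}$, and let $f$ satisfy $\Delta f + c^2 f = 0$ and
$\Vert f \Vert = 1$. Write $\hc = 2c(1-\delta)$, so that $\delta \ge 0$ by
Cheeger's inequality. We need a lower bound for $\delta$, and we may assume
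$\delta \le 1/4$.

Let $m$ be a median of $f$, and put $F = f - m$ and $\mu = \Vert F - f \Vert$.
Since $f$ has mean value zero, $\Vert F \Vert^2 = 1 + \mu^2$. The coarea
formula, applied to the squares of the positive and the negative part of $F$,
yields
$$
\hc\, \Vert F \Vert^2 \le 2 \int |F|\, |\nabla f| \le 2c\, \Vert F \Vert.
$$
Comparing the outer terms, we find $\mu^2 \le (1-\delta)^{-2} - 1 \le 4\delta$.
From the first inequality we obtain
$$
\bigl\Vert\, |\nabla f| - c|F| \,\bigr\Vert^2
\le c^2 + (c^2 - c\,\hc)\Vert F \Vert^2
= c^2 - c^2 (1 - 2\delta)(1+\mu^2) \le 2\delta c^2 .
$$
Therefore
$\Vert\, |\nabla f| - c|f| \,\Vert \le c\sqrt{2\delta} + c\mu \le 4c\sqrt{\delta}$.
By \eqref{eq:key} we conclude $\delta \ge 1/(16C^2)$, which proves part (b).

\subsection{Test functions from the resolvent}

From now on $X$ is noncompact and regular. We use the standard facts that
$\int p_t = 1$ and that $H(t) = -\int p_t \log p_t$ satisfies
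\begin{equation} \label{eq:Fisher}
  H'(t) = \int \frac{|\nabla p_t|^2}{p_t} \qquad (t > 0);
\end{equation}
see \cite{Ka,Wa}. Integrating \eqref{eq:LY} over $[1,T] \times X$ and letting
$T \to \infty$, we obtain $\beta \le A_0 \le c_0^2$.

For $0 < \alpha \le 1$ let
$$
P = \alpha \int_0^\infty e^{-\alpha t} p_t \, dt, \qquad u = \tfrac12 \log P .
$$
Then $\int P = 1$. On $X \setminus \{o\}$ the function $P$ is smooth and
positive, and
\begin{equation} \label{eq:P}
  \Delta P = \alpha P, \qquad \Delta u = \frac{\alpha}{2} - 2 |\nabla u|^2 .
\end{equation}
Small balls in $X$ are isometric to balls in $M$. The Harnack inequality and
the interior Schauder estimates \cite{GT} therefore provide a constant $A_1$,
depending only on $(M,g)$, such that
\begin{equation} \label{eq:grad}
  |\nabla^i u| \le A_1 \quad \text{on } X \setminus B(o,1), \qquad i = 1,2,3.
\end{equation}
Fix a smooth function $\chi: X \to [0,1]$ which vanishes on $B(o,1)$ and equals
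$1$ outside $B(o,2)$. Our test functions are
$$
f = \chi \sqrt{P} = \chi e^u .
$$
By \eqref{eq:grad} they belong to $H^1(X)$. In what follows, $o(1)$ refers to
the limit $\alpha \to 0$ for the fixed covering $X$.

\begin{lemma} \label{lem:test}
  The functions $f$ have the following properties.
  \begin{itemize}
  \item[(a)] $\Vert f \Vert \to 1$, $\Vert \nabla f - f \nabla u \Vert \to 0$
    and $\Vert \Delta f + |\nabla u|^2 f \Vert \to 0$.
  \item[(b)] $4 \Vert f \nabla u \Vert^2 \le \beta + o(1)$.
  \item[(c)] $2 \int f^2 |\nabla u| \ge \ell - o(1)$.
  \item[(d)] $\Vert f \Hess u \Vert^2 \le (n-1)\kappa^2 \Vert f \nabla u \Vert^2 + o(1)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (a) Since $X$ has infinite volume, $\Delta$ has trivial kernel in $L^2(X)$.
  By the spectral theorem, $\int_{B(o,2)} p_t \to 0$ as $t \to \infty$, and
  hence
  \begin{equation} \label{eq:escape}
    \int_{B(o,2)} P = o(1).
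  \end{equation}
  By \eqref{eq:P} we have $\nabla f - f \nabla u = e^u \nabla \chi$ and
  $$
  \Delta f + |\nabla u|^2 f = \frac{\alpha}{2} f
  + e^u \bigl( 2 \langle \nabla \chi, \nabla u \rangle + \Delta \chi \bigr).
  $$
  The three assertions now follow from \eqref{eq:grad} and \eqref{eq:escape}.

  (b) By the Cauchy--Schwarz inequality,
  \begin{equation} \label{eq:convex}
    4 \Vert f \nabla u \Vert^2 = \int \chi^2 \frac{|\nabla P|^2}{P}
    \le \alpha \int_0^\infty e^{-\alpha t}
    \int \chi^2 \frac{|\nabla p_t|^2}{p_t} \, dt .
  \end{equation}
  The function $1 - \chi^2$ has compact support and equals $1$ at $o$, so
  $\int \chi^2 p_t \le t \sup |\Delta \chi^2|$. Together with \eqref{eq:LY}
  this gives
  $$
  \int_0^1 \int \chi^2 \frac{|\nabla p_t|^2}{p_t} \, dt
  \le 2 + 2 A_0 \sup |\Delta \chi^2| < \infty.
  $$
  Thus the times $t \le 1$ contribute $o(1)$ to \eqref{eq:convex}. By
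  \eqref{eq:Fisher}, the times $t \ge 1$ contribute at most
  $$
  \alpha \int_1^\infty e^{-\alpha t} H'(t)\, dt
  = - \alpha e^{-\alpha} H(1) + \alpha^2 \int_1^\infty e^{-\alpha t} H(t)\, dt
  = \beta + o(1).
  $$

  (c) Let $r = d(o,\cdot)$. The definition of $\ell$ shows that $rP$ is
  integrable and that
  $$
  \alpha \int r P = \alpha^2 \int_0^\infty e^{-\alpha t} \int r\, p_t \, dt
  = \ell + o(1).
  $$
  By \eqref{eq:grad}, the function $\chi^2 (1+r) |\nabla P|$ is integrable as
  well, so we may integrate by parts. Using \eqref{eq:P} and
  \eqref{eq:escape}, we get
  $$
  \ell + o(1) = \int \chi^2 r\, \Delta P
  = - \int \langle \nabla(\chi^2 r), \nabla P \rangle
  \le \int \chi^2 |\nabla P| + o(1).
  $$
  It remains to note that $\chi^2 |\nabla P| = 2 f^2 |\nabla u|$.

  (d) Put $w = |\nabla u|^2$. Bochner's formula and \eqref{eq:P} give
  $$
  \tfrac12 \Delta w = |\Hess u|^2 + \Ric(\nabla u, \nabla u)
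  - 2 \langle \nabla u, \nabla w \rangle .
  $$
  We multiply by $f^2 = \chi^2 P$ and integrate by parts. This is allowed
  because of \eqref{eq:grad} and the integrability of $P$. Since
  $2P\nabla u = \nabla P$, we obtain
  $$
  \int f^2 \bigl( |\Hess u|^2 + \Ric(\nabla u,\nabla u) \bigr)
  = \int w \Bigl( \tfrac12 \Delta(\chi^2 P) - \dive(\chi^2 \nabla P) \Bigr).
  $$
  The right hand side tends to zero by \eqref{eq:P}, \eqref{eq:grad} and
  \eqref{eq:escape}.
\end{proof}

\subsection{The inequality between drift and entropy}

Let $c = \sqrt{\beta}/2$. If $c = 0$, then $\ell = 0$ by parts (a)--(c) of
Lemma \ref{lem:test}, so we assume $c > 0$. The same three parts give
$$
E := \bigl\Vert f (|\nabla u| - c) \bigr\Vert^2
= \Vert f \nabla u \Vert^2 + c^2 \Vert f \Vert^2 - 2c \int f^2 |\nabla u|
\le c\,(2c - \ell) + o(1).
$$
By Lemma \ref{lem:test}(a) and \eqref{eq:grad},
\begin{align*}
  \bigl\Vert\, |\nabla f| - c f \,\bigr\Vert &\le \sqrt{E} + o(1), \\
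  \Vert \Delta f + c^2 f \Vert_{-1}
  &\le \bigl\Vert f (c^2 - |\nabla u|^2) \bigr\Vert + o(1)
  \le (c_0 + A_1) \sqrt{E} + o(1).
\end{align*}
Put $C_1 = C(1 + c_0 + A_1)$. In the limit $\alpha \to 0$, inequality
\eqref{eq:key} yields $c^2 \le C_1^2\, c\,(2c - \ell)$, that is,
$$
\ell \le \Bigl( 1 - \frac{1}{2C_1^2} \Bigr) \sqrt{\beta}.
$$
This is the first inequality in part (c). The second follows from it and from
$\beta \le \ell\, \hv$.

\subsection{The inequality between spectrum and entropy}

If $\beta \ge 8\lambda_0$, then
$\beta - 4\lambda_0 \ge \beta/2 \ge \beta^2/(2c_0^2)$, and we are done. So we
assume $\beta < 8\lambda_0$, and we put
$$
c = \sqrt{\lambda_0} > 0, \qquad q = \frac{\beta}{4} - \lambda_0 < c^2.
$$
By Lemma \ref{lem:test}(a) and (b) we have $Q(f) \le q + o(1)$, and in
particular $q \ge 0$. Moreover, both $\Vert \nabla f \Vert$ and
$\Vert f \nabla u \Vert$ are at most $\sqrt{2}\,c + o(1)$.

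With $w = |\nabla u|^2$ we define
$$
T = \min \{ w - c^2, c^2 \}, \qquad \varphi = f\, T .
$$
Then $|T| \le c^2$. Almost everywhere, $\nabla T$ vanishes on $\{w \ge 2c^2\}$,
and on the complement of this set
$|\nabla T| \le 2\sqrt{2}\, c\, |\Hess u|$. Hence $\varphi \in H^1(X)$, and
Lemma \ref{lem:test}(d) gives
\begin{equation} \label{eq:phi}
  \Vert \nabla \varphi \Vert
  \le c^2 \Vert \nabla f \Vert + 2\sqrt{2}\, c\, \Vert f \Hess u \Vert
  \le A_2\, c^2 + o(1),
\end{equation}
where $A_2 = \sqrt{2}\, c_0 + 4 \kappa \sqrt{n-1}$.

Treating the cases $w \le 2c^2$ and $w > 2c^2$ separately, one checks that
$$
(w - c^2)\, T \ge c^2 (\sqrt{w} - c)^2.
$$
We combine this with Lemma \ref{lem:test}(a), \eqref{eq:CS} and
\eqref{eq:phi}:
\begin{align*}
  c^2 \bigl\Vert f (|\nabla u| - c) \bigr\Vert^2
  &\le \int (w - c^2) f \varphi \\
  &= \int \bigl( \langle \nabla f, \nabla \varphi \rangle - \lambda_0 f \varphi \bigr) + o(1)
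  \le A_2\, c^2 \sqrt{q} + o(1).
\end{align*}
Therefore $\Vert\, |\nabla f| - cf \,\Vert^2 \le A_2 \sqrt{q} + o(1)$, while
$\Vert \Delta f + c^2 f \Vert_{-1}^2 \le q + o(1)$ by \eqref{eq:Q}. Letting
$\alpha \to 0$ in \eqref{eq:key}, we obtain
$$
c^2 \le 2C^2 (A_2 \sqrt{q} + q) \le C_2 \sqrt{q}, \qquad
C_2 = 2C^2 (A_2 + c_0).
$$
Since $\beta < 8c^2$, it follows that
$$
\beta - 4\lambda_0 = 4q \ge \frac{4c^4}{C_2^2} \ge \frac{\beta^2}{16\, C_2^2}.
$$
This is the last inequality of part (c), and Theorem \ref{thm:gap} is proved.
\qed

\section{Manifolds for which no genericity is needed} \label{sec:all}

The results of Section \ref{sec:general} describe $\G$ explicitly in two
situations. For surfaces of higher genus we obtain a characterization.

\begin{theorem}
  Let $(M,g)$ be a closed surface of negative Euler characteristic. Then the
  conclusion of Theorem \ref{thm:gap} holds if and only if the Gaussian
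  curvature $K$ of $g$ is not constant.
\end{theorem}

\begin{proof}
  If $\tM$ has a CMC distance function with $\Delta b = h$, then $U = h$ in
  \eqref{eq:riccati}, and so $K \equiv -h^2$. Hence every metric of
  nonconstant curvature lies in $\G$. If $K$ is constant, then it is negative,
  and $\tM$ satisfies $\hc = 2\sqrt{\lambda_0} = \hv = \sqrt{-K} > 0$.
\end{proof}

In higher dimensions the topology alone can force the gaps.

\begin{theorem}
  Let $M$ be a closed connected manifold whose universal covering is not
  diffeomorphic to a product $\Sigma \times \R$. Then the conclusion of
  Theorem \ref{thm:gap} holds for every metric on $M$. This applies whenever
  $\pi_1(M)$ has infinitely many ends.
\end{theorem}

\begin{proof}
  By Lemma \ref{lem:global}, every metric on $M$ lies in $\G$. For the last
  assertion, note that a connected product $\Sigma \times \R$ has at most two
  ends, and that $\tM$ has the same number of ends as $\pi_1(M)$.
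\end{proof}

For example, the theorem covers every connected sum $M_1 \# M_2$ of closed
manifolds of dimension $n \ge 3$ with $|\pi_1(M_1)| \ge 2$ and
$|\pi_1(M_2)| \ge 3$.

\end{document}
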